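\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Fix}{Fix}
\newcommand{\Full}{\mathbf{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\defbold}{\textbf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Pointwise limits and locally compact piecewise full groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note concerns an obstruction, found by Garrido and Reid, to topologising piecewise full groups of the Cantor set: if such a group is locally compact in the compact-open topology, then it is uniformly discrete.
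We derive their theorem from one observation, that swaps of shrinking neighbourhoods of two points converge pointwise to a discontinuous map.
We also give short proofs that these groups are ample, and of their characterisation by Bratteli diagrams.
\end{abstract}

\maketitle

\section{Introduction}

A group of homeomorphisms of the Cantor set is \emph{piecewise full} (or a topological full group) if it contains every homeomorphism that agrees locally with its elements.
Many infinite simple groups come from this construction, among them Neretin's groups, which carry a non-discrete locally compact topology (see \cite{GR2} for an account).
It is therefore natural to ask whether the compact-open topology can ever play this role.

Garrido and Reid \cite{GR} showed that it cannot.
By their main theorem, local compactness in this topology forces a piecewise full group to be discrete, and even \emph{uniformly discrete}: some clopen partition separates the points of every orbit.
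Their proof, the only one we know of, works with the action on the Boolean algebra of clopen sets.
It first shows, by a covering argument and the orbit-stabiliser theorem, that a compact group has finite orbits on this algebra.
It then chooses points and clopen sets recursively, forms the corresponding swaps, and computes that they give some clopen set infinitely many images.

We prove the same statements (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}) by taking a limit instead.
If $x$ and $y$ are distinct points of one orbit, the swaps of smaller and smaller neighbourhoods of $x$ and $y$ converge pointwise to the transposition of $x$ and $y$.
That map is discontinuous, so no compact set contains the swaps.
The action on clopen sets, the finite-orbit lemma, the recursion and the computation of images are all unnecessary.
The swaps themselves are standard: they are those of \cite{GR}, and are called generalised $2$-cycles in \cite{GV}.
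The idea of studying a transformation group through its pointwise limits goes back to Ellis \cite{Ellis}.

Garrido and Reid go on to show that the resulting groups are \emph{ample} in the sense of Krieger \cite{Krieger}, and their second main result recognises them among ample groups by their Bratteli diagrams.
We reprove these results in Proposition~\ref{prop:ample} and Theorem~\ref{thm:bratteli}.
In \cite{GR} the diagram criterion is reached by writing the group as a block-diagonal limit of products of symmetric groups and identifying the Cantor set with the path space of an extended diagram.
Here both of its implications are read off from one formula, Lemma~\ref{lem:count}, which counts paths by points of an orbit.
The formula is a piece of the familiar correspondence between AF equivalence relations and Bratteli diagrams \cite{GPS}, and we prove it directly.

No result from the cited papers is used in the proofs.
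References to \cite{GR} follow the numbering of the arXiv version.

\section{Compactness and uniformly discrete groups}

\subsection{Notation}

Let $X=\{0,1\}^{\N}$ be the Cantor set, with a compatible metric $d$.
A \defbold{cylinder of length $n$} is the set of sequences with prescribed first $n$ terms.
Clopen sets are finite unions of cylinders, so there are countably many.
A \defbold{clopen partition} is a partition of $X$ into finitely many non-empty clopen sets, its \defbold{parts}.

Subgroups $G\leq\Homeo(X)$ carry the \defbold{compact-open topology}, which is given by the uniform metric $\sup_{x\in X}d(gx,hx)$.
For a clopen partition $\mc{P}$, put
\[
G_{(\mc{P})}=\{g\in G\mid gU=U\text{ for all }U\in\mc{P}\}.
\]
These subgroups are open, hence closed.
They form a neighbourhood base at the identity, since an element of $G_{(\mc{P})}$ moves no point further than the largest diameter of a part.

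\begin{definition}
For $G\leq\Homeo(X)$, let $\Full(G)$ be the group of homeomorphisms that agree, on each part of some clopen partition, with an element of $G$.
We call $G$ \defbold{piecewise full} if $G=\Full(G)$.
\end{definition}

The group $\Full(G)$ is always piecewise full, and it has the same orbits as $G$.

\subsection{Locally compact piecewise full groups}

\begin{definition}[{\cite[Definition 2.2]{GR}}]
A group $G\leq\Homeo(X)$ is \defbold{uniformly discrete with respect to} a clopen partition $\mc{P}$ if distinct points of a $G$-orbit always lie in distinct parts of $\mc{P}$.
It is \defbold{uniformly discrete} if this holds for some $\mc{P}$.
\end{definition}

\begin{theorem}[{\cite[Theorem 2.4]{GR}}]\label{thm:main}
For a piecewise full group $G\leq\Homeo(X)$ and a clopen partition $\mc{P}$, the following are equivalent:
\begin{enumerate}[(i)]
\item $G_{(\mc{P})}$ is compact;
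\item $G$ is uniformly discrete with respect to $\mc{P}$;
\item $G_{(\mc{P})}=\{1\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
An element of $G_{(\mc{P})}$ keeps each point in its orbit and in its part, so (ii) implies (iii); and (iii) trivially implies (i).

Suppose that (ii) fails, so that some part $U$ contains distinct points $x$ and $y=gx$, with $g\in G$.
Let $A_n$ be the cylinder of length $n$ containing $x$.
For large $n$, the sets $A_n$ and $gA_n$ are disjoint subsets of $U$.
By fullness, $G_{(\mc{P})}$ then contains the swap $t_n$ that acts as $g$ on $A_n$, as $g^{-1}$ on $gA_n$, and trivially elsewhere.
Since $A_n$ decreases to $\{x\}$ and $gA_n$ to $\{y\}$, the $t_n$ converge pointwise to the map that exchanges $x$ and $y$ and fixes all other points.
This map is discontinuous, because $x$ is not isolated.
So no subsequence of $(t_n)$ converges in $G_{(\mc{P})}$, and (i) fails.
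\end{proof}

\begin{corollary}[{\cite[Corollary 2.5]{GR}}]\label{cor:main}
For a piecewise full group $G\leq\Homeo(X)$, local compactness, uniform discreteness and discreteness are equivalent.
\end{corollary}

\begin{proof}
A compact identity neighbourhood contains one of the closed subgroups $G_{(\mc{P})}$, so a locally compact $G$ is uniformly discrete by Theorem~\ref{thm:main}.
If $G$ is uniformly discrete, one of the open subgroups $G_{(\mc{P})}$ is trivial, so $G$ is discrete.
Discrete groups are locally compact.
\end{proof}

The proof of Theorem~\ref{thm:main} never uses that stabilisers of clopen sets are open, which is the starting point of the argument in \cite{GR}.
It shows that, when (ii) fails, $G_{(\mc{P})}$ is not closed in the Hausdorff product space $X^X$.
The theorem therefore holds for any topology on $G$ that makes the evaluation maps $h\mapsto hz$, $z\in X$, continuous, whether or not it is a group topology.

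\section{Ample groups and their diagrams}

We now turn to the description of the groups in Corollary~\ref{cor:main}.

\begin{definition}[Krieger \cite{Krieger}]
A piecewise full group $G$ is \defbold{ample} if it is countable, its finitely generated subgroups are finite, and the fixed-point set $\Fix(g)$ of each $g\in G$ is clopen.
\end{definition}

\begin{proposition}[{\cite[Lemma 2.6 and Proposition 2.8]{GR}}]\label{prop:ample}
If $G\leq\Homeo(X)$ is uniformly discrete, then $\Full(G)$ is ample and residually finite.
\end{proposition}

\begin{proof}
Uniform discreteness depends only on orbits, so we may assume that $G=\Full(G)$.
Let $\mc{P}$ witness uniform discreteness.
For $g\in G$, the set
\[
\Fix(g)=\bigcup_{U\in\mc{P}}(U\cap g^{-1}U)
\]
is clopen.
As $G_{(\mc{P})}=\{1\}$, an element $g$ is determined by the finitely many clopen sets $gU$, $U\in\mc{P}$, so $G$ is countable.

The rest is a standard argument, also used in \cite{GR}.
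Every orbit has at most $k=|\mc{P}|$ points, so homomorphisms $G\to\Sym(k)$ separate the elements of $G$.
Thus $G$ is residually finite.
A finitely generated subgroup has only finitely many homomorphisms to $\Sym(k)$, so it embeds in a finite power of $\Sym(k)$.
\end{proof}

\subsection{Bratteli diagrams}

Call a clopen partition \defbold{adapted} to a finite group $F\leq\Homeo(X)$ if $F$ permutes its parts and is uniformly discrete with respect to it.
Equivalently, $F$ permutes the parts, and an element that preserves a part fixes it pointwise.
The next lemma is due to Krieger (see \cite[Lemma 2.10]{GR}); a distance estimate replaces the decomposition into cycles used there.

\begin{lemma}\label{lem:adapted}
Let $F\leq\Homeo(X)$ be finite, with $\Fix(f)$ clopen for all $f\in F$.
Then every clopen partition has a refinement adapted to $F$.
\end{lemma}

\begin{proof}
For $f\in F$, the continuous function $d(x,fx)$ is positive on the compact set $X\setminus\Fix(f)$.
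Hence there is $\epsilon>0$ such that, for all $f\in F$ and $x\in X$, either $fx=x$ or $d(x,fx)\geq\epsilon$.
Refine the given partition so that its parts have diameter less than $\epsilon$, and take the common refinement of its $F$-translates.
\end{proof}

A \defbold{decomposition} of an ample group $G$ consists of finite subgroups $\{1\}=G_0\leq G_1\leq\cdots$ with union $G$, and successively finer clopen partitions $\{X\}=\mc{P}_0,\mc{P}_1,\dots$, such that $\mc{P}_n$ is adapted to $G_n$ and every clopen partition is refined by some $\mc{P}_n$.
To obtain one, enumerate $G$, let $G_n$ be generated by the first $n$ elements, and apply Lemma~\ref{lem:adapted} to $G_n$ and the common refinement of $\mc{P}_{n-1}$ and the cylinders of length $n$.
The decompositions in \cite[Section 3.1]{GR} are of this form, with $\mc{P}_n$ the set of atoms of the $n$th Boolean algebra.
They satisfy a further fullness condition on $G_n$, which we shall not need.

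The associated \defbold{Bratteli diagram} is the graded directed graph whose vertices and edges are the orbits
\[
V_n=\mc{P}_n/G_n,\qquad E_{n+1}=\mc{P}_{n+1}/G_n\qquad(n\geq0).
\]
If $C\in\mc{P}_{n+1}$ is contained in $A\in\mc{P}_n$, the edge $G_nC$ runs from the vertex $G_nA$ to the vertex $G_{n+1}C$.
For $x\in X$, let $v_n(x)\in V_n$ be the orbit of the part of $\mc{P}_n$ containing $x$.
Every vertex has this form.
All paths below are directed.

\begin{lemma}\label{lem:count}
For $m<n$, $A\in\mc{P}_m$ and $x\in X$,
\[
\#\{\text{paths from }G_mA\text{ to }v_n(x)\}=|G_nx\cap A|.
\]
\end{lemma}

\begin{proof}
For $D\in\mc{P}_k$, every edge leaving $G_kD$ has a representative contained in $D$.
It has only one, since an element of $G_k$ taking one such representative to another preserves $D$, and so fixes it pointwise.
Lifting one edge at a time, we see that the paths from $G_mA$ to $V_n$ correspond bijectively to the chains $A=A_m\supseteq\dots\supseteq A_n$ with $A_k\in\mc{P}_k$.
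Such a chain is determined by $A_n$, and its path ends at $G_nA_n$.
The left-hand side therefore counts the parts in the orbit $v_n(x)$ that lie in $A$.
So does the right-hand side: the parts in $v_n(x)$ cover $G_nx$, each contains exactly one point of $G_nx$, and each lies in $A$ or is disjoint from it.
\end{proof}

To \defbold{telescope} a diagram along $m_0<m_1<\cdots$ is to keep only the levels $V_{m_j}$, taking as new edges the paths between consecutive retained levels.
A directed graph is a \defbold{multitree} if there is at most one path from any vertex to any other.

\begin{theorem}[{\cite[Theorem 3.2]{GR}}]\label{thm:bratteli}
Let $B$ be the Bratteli diagram of any decomposition of an ample group $G$.
The following are equivalent:
\begin{enumerate}[(i)]
\item $G$ is uniformly discrete;
\item $B$ becomes a multitree when finitely many initial levels are deleted;
\item some telescoping of $B$ becomes a multitree when its initial level is deleted.
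\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i), and choose $N$ so that $\mc{P}_N$ refines a partition witnessing it.
Then $|G_nx\cap A|\leq1$ whenever $A\in\mc{P}_m$ and $N\leq m<n$, so Lemma~\ref{lem:count} gives (ii).
If the levels from $N\geq1$ onwards form a multitree, telescoping along $0,N,N+1,\dots$ gives (iii).
Finally, let (iii) hold for the telescoping along $(m_j)$.
Lemma~\ref{lem:count} gives $|G_{m_j}x\cap A|\leq1$ for all $A\in\mc{P}_{m_1}$, $x\in X$ and $j>1$.
As $Gx$ is the increasing union of the sets $G_{m_j}x$, the group $G$ is uniformly discrete with respect to $\mc{P}_{m_1}$.
\end{proof}

Condition (ii) holds for a diagram if and only if it holds for a given telescoping of it, because two distinct paths with the same ends can be prolonged in both directions to retained levels.
So the theorem also applies to every diagram equivalent to $B$ under telescoping.

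\subsection{Dimension ranges}

The group underlying the dimension range of $G$ is the direct limit of the groups $\Z^{V_n}$, where the matrix of the connecting map $\Z^{V_m}\to\Z^{V_n}$ counts the paths between vertices of $V_m$ and of $V_n$.
Condition (ii) above can thus be restated as follows.

\begin{corollary}[{cf.\ \cite[Corollary 3.6]{GR}}]
An ample group is uniformly discrete if and only if there is $N$ such that, for all $n>m\geq N$, the matrix of $\Z^{V_m}\to\Z^{V_n}$ has entries in $\{0,1\}$.
\end{corollary}

It is not enough to test consecutive levels: if all the matrices between consecutive levels beyond the root equal $\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$, their products have unbounded entries.

\end{document}
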